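# Fidelity susceptibility and geometric phase at points of enhanced Lie symmetry

Claude

*Autonomous unpublished manuscript*

Lie-algebraic formulas for the fidelity susceptibility apply to Hamiltonians that are linear in the generators, and for interacting models they break down at the transition. We develop a version for Hamiltonians that only commute with the algebra at the transition point. We apply it, without any spin-wave approximation, to the XXZ antiferromagnet of $N$ spins, for every spin and every dimension $d\ge2$. Starting from the established Néel order, we prove that the fidelity susceptibility at the Heisenberg point is of exact order $N^4$. We also prove that the transition is of first order and is rounded over an interval of width $N^{-2}$. For rotations of the anisotropy axis, we determine the fidelity susceptibility and the field derivative of the geometric phase up to constant factors, uniformly across the transition. The $N^4$ law is also proved for a lattice Bose–Einstein condensate driven by a pairing term.

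PACS: 03.65.Fd, 03.65.Vf, 64.70.Tg, 75.10.Jm

## 1. Introduction

The ground-state fidelity,$^{[1]}$ the fidelity susceptibility $\chi_F$,$^{[2]}$ and the geometric phase$^{[3,4]}$ can locate a quantum phase transition without reference to an order parameter. Tian, Zhu, Zhang and Qin$^{[5]}$ evaluated them for Hamiltonians linear in the generators of $su(2)$ or $su(1,1)$. Their interacting models take that form only after a harmonic approximation. For the square-lattice XXZ model with anisotropy $\eta$, their result is proportional to a momentum integral of $\gamma_{\mathbf k}^2/(\eta^2-\gamma_{\mathbf k}^2)^2$, where $\gamma_{\mathbf k}=(\cos k_x+\cos k_y)/2$. On $N$ sites at the transition point $\eta=1$, two terms of the corresponding sum are infinite and the others add up to order $N^2$.

Other evidence on this transition is numerical or heuristic. Yu *et al.*$^{[6]}$ diagonalized clusters with $N\le20$ and fitted the peak by $\chi_F/N\sim N^{1.81}$. Quantum Monte Carlo methods reach larger sizes,$^{[7]}$ and numerical and spin-wave studies indicate a cusp in the energy.$^{[8,9]}$ A scaling hypothesis for first-order transitions,$^{[10]}$ combined with Anderson's tower of states,$^{[11]}$ would suggest $\chi_F\sim N^4$. To our knowledge, neither this law nor the first-order character has been proved.

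In this paper we prove both. Put $\delta=\eta-1$. For all large even tori in $d\ge2$, and uniformly in $|\delta|\le1/2$, we show that

$$
\chi_F(\eta=1)\asymp N^4,\qquad
\operatorname{sgn}(\delta)\,\langle S_i^xS_j^x-S_i^zS_j^z\rangle\asymp\min\{1,N^2|\delta|\},
$$

$$
\chi_\theta\asymp\min\{N^4\delta^2,\;N|\delta|^{1/2}\},\qquad
\beta'\asymp\min\{N^5\delta^2,\;N\}.
$$

Here $i,j$ are neighbours, and $\asymp$ denotes upper and lower bounds with positive constants. The quantity $\chi_\theta$ is the fidelity susceptibility for tilting the anisotropy axis, and $\beta'$ is the field derivative of the associated geometric phase.

We take two results from the literature: Gaussian domination$^{[12-15]}$ and Néel order.$^{[12,13,16-18]}$ For spin $1/2$ on the square lattice, Néel order is a recent computer-assisted result of Chadha *et al.*$^{[18]}$ Our trial states follow Refs. [19–21], where the perturbation is the order parameter itself, and our moment inequalities are of the kind used in Ref. [22].

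The main new step is in Section 4.2. The anisotropy couples to a bond operator, and Néel order alone does not obviously force that operator to have long-range order. We prove that it does.

## 2. Formalism

Let $H$ act on a finite-dimensional space and have a nondegenerate ground state $\Psi_0$. For a Hermitian operator $A$, define

$$
M_p(A)=\sum_{n\ne0}(E_n-E_0)^p\,|\langle\Psi_n|A|\Psi_0\rangle|^2. \tag{1}
$$

The fidelity susceptibility for the driving term $A$ is $M_{-2}(A)$.$^{[2]}$ The variance of $A$ is $M_0(A)$, and

$$
M_1(A)=\tfrac12\langle[A,[H,A]]\rangle. \tag{2}
$$

If $H$ and $A$ are sums of bounded site and bond terms on a lattice of $N$ sites, Eq. (2) gives $M_1(A)\le CN$. Throughout, $c$ and $C$ are positive constants that do not depend on $N$ and may change from line to line.

Let $G_a$ be orthonormal Hermitian generators of a compact Lie algebra, with Casimir operator $\mathcal C=\sum_aG_a^2$. We consider

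$$
H(u)=H_0+uQ,\qquad [G_a,H_0]=0,\qquad \sum_a[G_a,[G_a,Q]]=\kappa Q,\quad\kappa>0. \tag{3}
$$

Thus $Q$ is a nonscalar tensor operator, and the symmetry is enhanced at $u=0$. Assume that $H_0$ has a nondegenerate ground state $\Psi_0$, with energy zero and $\mathcal C\Psi_0=0$.

Let $\Delta$ be the lowest energy of $H_0$ among states with $\mathcal C\neq0$, and let $\Delta_\kappa\ge\Delta$ be the lowest among states with $\mathcal C=\kappa$. Write $q=\|Q\|$, $v_0=M_0(Q)$ and $v_1=M_1(Q)$, with the moments taken at $u=0$. Assume $v_0>0$.

Let $\Pi$ project onto $\ker\mathcal C$. Since $G_a\Pi=0$, Eq. (3) gives $\Pi Q\Pi=0$ and $\mathcal CQ\Psi_0=\kappa Q\Psi_0$. The first-order correction $-uH_0^{-1}Q\Psi_0$ to the ground state therefore has $\mathcal C=\kappa$, and its squared norm is $u^2\chi_F$. Hence, at $u=0$,

$$
\chi_F=\lim_{u\to0}\frac{\langle\mathcal C\rangle_u}{\kappa u^2},
\qquad
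\frac{v_0^3}{v_1^2}\le\chi_F\le\frac{v_0}{\Delta_\kappa^2}. \tag{4}
$$

The lower bound is Jensen's inequality for the function $E^{-2}$.

We next treat $u\ne0$ without perturbation theory. Let $\mathcal E(u)$ be the lowest eigenvalue of $H(u)$, and let $\langle\cdot\rangle_u$ refer to any normalized ground state $\Phi$. For $0\le t\le1$, the vector

$$
\phi=\Psi_0-t\operatorname{sgn}(u)\,Q\Psi_0/\sqrt{v_0}
$$

has $\|\phi\|^2\le2$ and

$$
\langle\phi|H(u)|\phi\rangle\le t^2\,(v_1/v_0+|u|q)-2t|u|\sqrt{v_0}.
$$

The minimizing $t$ is at most $\sqrt{v_0}/q\le1$. Since $H_0\ge0$, we obtain

$$
u\langle Q\rangle_u\le\mathcal E(u)\le-\frac{u^2v_0^2}{2(v_1+|u|qv_0)}. \tag{5}
$$

For a bound in the other direction, put $p=\|(1-\Pi)\Phi\|$. From $\Pi Q\Pi=0$ we have $|\langle Q\rangle_u|\le2qp$. From $\mathcal E(u)\le0$ we have

$$
\Delta p^2\le\langle H_0\rangle_u\le|u\langle Q\rangle_u|\le2|u|qp. \tag{6}
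$$

Thus $p\le2|u|q/\Delta$, and

$$
\frac{|u|v_0^2}{2(v_1+|u|qv_0)}\le-\operatorname{sgn}(u)\langle Q\rangle_u\le\min\Big\{q,\frac{4|u|q^2}{\Delta}\Big\}. \tag{7}
$$

Suppose now that a sequence of systems satisfies

$$
q\le CN,\qquad v_1\le CN,\qquad \Delta\ge c/N,\qquad v_0\ge cN^2. \tag{8}
$$

Using also $v_0\le q^2$, Eqs. (4), (5) and (7) give, uniformly in $u$,

$$
\begin{gathered}
\chi_F\asymp N^4,\qquad
-\operatorname{sgn}(u)\langle Q\rangle_u\asymp N\min\{1,N^2|u|\},\\
\mathcal E(u)\le-cN|u|\min\{1,N^2|u|\}.
\end{gathered}\tag{9}
$$

Finally, we turn to the geometric phase. Let $H$ have a nondegenerate ground state, and let $G$ be a generator such that $e^{-i\pi G}$ commutes with $H$. The family

$$
e^{-i\theta G}(H-hG)e^{i\theta G},\qquad 0\le\theta\le\pi,
$$

is a closed loop. It is the loop used for the Lipkin–Meshkov–Glick model in Ref. [5].

For small $h$ the ground state along the loop is $e^{-i\theta G}\Psi(h)$. Its geometric phase is $\beta=\beta_0+\pi\langle G\rangle_h$, where $e^{i\beta_0}$ is the eigenvalue of $e^{-i\pi G}$ on $\Psi(h)$. By continuity, $\beta_0$ does not depend on $h$. At $h=0$, the fidelity susceptibility with respect to $\theta$ and the field derivative of $\beta$ are therefore

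$$
\chi_\theta=M_0(G),\qquad \beta'\equiv\partial_h\beta|_{h=0}=2\pi M_{-1}(G). \tag{10}
$$

Equation (1) gives $M_3(G)=M_1(i[H,G])$. When the moments $M_p=M_p(G)$ are nonzero, Hölder's inequality gives

$$
M_{-1}\ge\frac{M_1^2}{M_3},\qquad
\frac{M_1^3}{M_3}\le M_0^2\le M_{-1}M_1. \tag{11}
$$

## 3. The Lipkin–Meshkov–Glick model

We first test Eq. (4) on an elementary case. Consider the zero-field Hamiltonian

$$
H=-\frac2N\,(S_x^2+\gamma S_y^2)
$$

in the sector of total spin $s=N/2$, with $N\ge4$ even. Up to a constant, it equals $\frac{1+\gamma}2(H_0+uQ)$, where

$$
H_0=\frac2NS_z^2,\qquad Q=\frac{S_+^2+S_-^2}{2N},\qquad u=\frac{2(\gamma-1)}{\gamma+1}.
$$

The algebra is $u(1)$, with $G=S_z$ and $\kappa=4$. The vector $Q\Psi_0$ lies in the levels $S_z=\pm2$, so

$$
v_0=\frac{(s-1)s(s+1)(s+2)}{2N^2},\qquad \frac{v_1}{v_0}=\Delta_4=\frac8N.
$$

The two bounds in Eq. (4) coincide. Since $du/d\gamma=1$ at $\gamma=1$, they give

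$$
\chi_F(\gamma=1)=\frac{(N-2)N(N+2)(N+4)}{2048}.
$$

Neither bound in Eq. (4) can therefore be improved in general.

## 4. The XXZ model

Place a spin $S$ on each site of $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $L\ge4$ even and $N=L^d$. The Hamiltonian is

$$
H(\eta)=V^x+V^y+\eta V^z,\qquad V^\alpha=\sum_{\langle ij\rangle}S_i^\alpha S_j^\alpha,\qquad 0<\eta\le\tfrac32. \tag{12}
$$

The generators of $su(2)$ are $J^\alpha=\sum_iS_i^\alpha$. Let $\epsilon_i=\pm1$ on the two sublattices, and set

$$
b_i^\pm=\epsilon_iS_i^\pm,\qquad o^\pm=\frac1N\sum_ib_i^\pm,\qquad P^\pm=\sum_{\langle ij\rangle}b_i^\pm b_j^\pm.
$$

In this section, constants depend only on $d$, $S$ and the number $\mu$ in Eq. (17).

### 4.1. Ground state and excitations

The facts in this subsection are known results or standard consequences of them.

Write $\eta_x=\eta_y=1$ and $\eta_z=\eta$. Gaussian domination$^{[12-15]}$ states that, for every axis $\alpha$ and all real numbers $f_i$,

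$$
H(\eta)+\eta_\alpha\sum_{\langle ij\rangle}\Big[\tfrac12(f_i+f_j)^2-(f_i+f_j)(S_i^\alpha+S_j^\alpha)\Big]\ge E_0(\eta). \tag{13}
$$

This is the usual inequality $E(f)\ge E(0)$, written before the sublattice rotation.

For constant $f$, the left-hand side is $H+\eta_\alpha(2dNf^2-4dfJ^\alpha)$. If $J^\alpha$ is conserved, we choose $f=m/N$ in the sector $J^\alpha=m$ and find

$$
H(\eta)-E_0(\eta)\ge\frac{2d\eta}{N}(J^z)^2,\qquad
H(1)-E_0(1)\ge\frac{2d}{N}(J^x)^2. \tag{14}
$$

Every ground state therefore has $J^z=0$.

Choose the signs of the $S^z$ product basis so that all $b_i^\pm$ have nonnegative entries. The term of $H$ on a bond $e=\langle ij\rangle$ is then

$$
h_e=-\tfrac12T_e+\eta S_i^zS_j^z,\qquad T_e=b_i^+b_j^-+b_i^-b_j^+.
$$

The operators $T_e$ connect all configurations with $J^z=0$. By the Perron–Frobenius theorem, the ground state $\Psi$ is unique and has nonnegative components.$^{[23]}$ Its expectation values respect all symmetries of $H$, and at $\eta=1$ it is a singlet.

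Expanding the lowest eigenvalue in Eq. (13) to second order in a constant $f$, with $\alpha=x$, gives

$$
M_{-1}(J^x)\le\frac N{8d}. \tag{15}
$$

Next take a nonzero lattice momentum $\mathbf k\in(-\pi,\pi]^d$, and put $\omega_{\mathbf k}=\sum_\nu(2-2\cos k_\nu)\ge c|\mathbf k|^2$. Let $w_j$ be $\cos(\mathbf k\cdot j)$ or $\sin(\mathbf k\cdot j)$, and let $W=\sum_jw_j\epsilon_jS_j^x$. The choice $f_j=t\epsilon_jw_j/\omega_{\mathbf k}$ in Eq. (13) gives

$$
H-tW+\frac{t^2N}{2\omega_{\mathbf k}}\ge E_0 .
$$

Hence $\langle W\rangle=0$ and $M_{-1}(W)\le N/(2\omega_{\mathbf k})$. We now use $M_0^2\le M_{-1}M_1$ and $M_1(W)\le CN$, and add the cosine and sine contributions. The result is the infrared bound

$$
s(\mathbf k)\equiv\frac1N\Big\|\sum_je^{i\mathbf k\cdot j}\epsilon_jS_j^x\,\Psi\Big\|^2\le\frac C{|\mathbf k|}. \tag{16}
$$

The last input is long-range order. We say that it holds if, for some $\mu>0$ and all large $L$,

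$$
\langle o^+o^-\rangle=\frac2{N^2}\Big\langle\Big(\sum_i\epsilon_iS_i^x\Big)^2\Big\rangle\ge\mu. \tag{17}
$$

At $\eta=1$ this is known for $d\ge3$ with any $S$, and for $d=2$ with $S\ge1$.$^{[12,13,16,17]}$ For $d=2$ and $S=1/2$, Ref. [18] bounds $N^{-2}\langle(\sum_i\epsilon_iS_i^x)^2\rangle$ below by $7.63\times10^{-4}$ in the thermodynamic limit. Thus Eq. (17) holds at the Heisenberg point in all cases considered here.

### 4.2. Long-range order of neighbouring pairs

Let $0<\eta\le1$ and assume Eq. (17). We show that $\|P^-\Psi\|\ge cN$ for large $L$.

Define

$$
g(i,j)=\langle b_i^+b_j^+(o^-)^2\rangle .
$$

By the sign structure of Section 4.1, $0\le g\le C$. By lattice symmetry, $g$ takes a single value $g_1$ on all bonds. We first find a pair at bounded distance for which $g$ is not small, and then move the two sites together.

**A pair at bounded distance.** Since $[o^+,o^-]=2J^z/N^2$ and $o^-\Psi$ has $J^z=-1$,

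$$
\langle(o^+)^2(o^-)^2\rangle=\|o^+o^-\Psi\|^2-\frac2{N^2}\langle o^+o^-\rangle\ge\mu^2-\frac C{N^2}. \tag{18}
$$

Let $X$ be a cube of side $R<L$, and put $B^\pm=R^{-d}\sum_{i\in X}b_i^\pm$. Then $B^--o^-=\sum_iw_ib_i^-$, where now $w=R^{-d}1_X-1/N$. The transform $\hat w(\mathbf k)=\sum_jw_je^{-i\mathbf k\cdot j}$ satisfies

$$
\hat w(0)=0,\qquad|\hat w|\le1,\qquad \frac1N\sum_{\mathbf k}|\hat w(\mathbf k)|^2\le R^{-d}.
$$

The $x$ and $y$ parts of $(B^--o^-)\Psi$ have equal norms, by rotation symmetry about $z$. Splitting the momentum sum at $|\mathbf k|=1/R$ and using Eq. (16), we get

$$
\begin{aligned}
\|(B^--o^-)\Psi\|^2&\le\frac4N\sum_{\mathbf k\ne0}|\hat w(\mathbf k)|^2s(\mathbf k)\\
&\le\frac CN\sum_{0<|\mathbf k|\le1/R}\frac1{|\mathbf k|}+CR^{1-d}\le CR^{1-d}.
\end{aligned}\tag{19}
$$

The last step is uniform in $L$ for $d\ge2$, because at most $Cn^{d-1}$ momenta have $\max_\nu|k_\nu|=2\pi n/L$.

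All raising operators commute, so $(B^+)^2-(o^+)^2=(B^+-o^+)(B^++o^+)$. Equations (18) and (19) and the Cauchy–Schwarz inequality give

$$
R^{-2d}\sum_{i,j\in X}g(i,j)=\langle(B^+)^2(o^-)^2\rangle\ge\mu^2-CR^{-1/2}-CN^{-2}.
$$

The terms with $i=j$ contribute at most $CR^{-d}$. Fix $R$ sufficiently large, independently of $L$. For all large $L$ there are then sites $i\ne j$ with

$$
g(i,j)\ge\mu^2/2,\qquad\operatorname{dist}(i,j)\le dR, \tag{20}
$$

where $\operatorname{dist}$ is the graph distance.

**Inserting one hopping operator.** Write $\succeq$ for entrywise comparison of matrices or vectors, and keep $\ge$ for the operator order. The matrices $K_e=3S^2-h_e$ satisfy

$$
0\le K_e\le6S^2,\qquad K_e\succeq T_e/2\succeq0 .
$$

The state $\Psi$ is the eigenvector of $K=\sum_eK_e$ with the largest eigenvalue, which we call $\lambda$.

Fix a bond $e$, and let $K'$ be the sum of $K_{e'}$ over the bonds $e'$ that share no site with $e$. Then $K'$ commutes with $T_e$, and $K\succeq K'+T_e/2\succeq0$. Comparing power series, we have for $t\ge0$

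$$
\Psi=e^{t(K-\lambda)}\Psi\succeq e^{tT_e/2}\phi_t\succeq\frac t2\,T_e\phi_t,
\qquad\phi_t=e^{t(K'-\lambda)}\Psi\succeq0 .
$$

We also have $K'\le K\le\lambda$, and $K-K'$ contains only $4d-1$ bond terms. The inequality $1-e^{-x}\le x$ therefore gives

$$
\|\phi_t-\Psi\|\le t\|(\lambda-K')\Psi\|=t\|(K-K')\Psi\|\le Ct .
$$

For any matrix $A\succeq0$, Hermitian or not, it follows that

$$
\langle A\rangle\ge\frac t2\langle\Psi|AT_e|\phi_t\rangle\ge\frac t2\big(\langle AT_e\rangle-Ct\|A\|\big).
$$

We optimize over $t$, and then apply the same argument to the transpose of $A$. This gives

$$
\langle AT_e+T_eA\rangle\le C\sqrt{\|A\|\,\langle A\rangle}\qquad(A\succeq0). \tag{21}
$$

The constant does not depend on $L$ or on the support of $A$.

**Moving the sites together.** Let $e=\langle jl\rangle$ be a bond that does not contain $i$. The anticommutator $\{b_j^-,b_j^+\}=2[S(S+1)-(S_j^z)^2]$ is diagonal, with entries at least $2S$. Hence

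$$
\{T_e,b_j^+\}=b_l^+\{b_j^-,b_j^+\}+2(b_j^+)^2b_l^-\succeq2S\,b_l^+ .
$$

Take $A=b_i^+b_j^+(o^-)^2$. Since $[T_e,b_i^+]=0$ and $\|[T_e,(o^-)^2]\|\le C/N$,

$$
\langle AT_e+T_eA\rangle\ge\langle b_i^+\{T_e,b_j^+\}(o^-)^2\rangle-\frac CN\ge2S\,g(i,l)-\frac CN .
$$

Equation (21) now gives

$$
g(i,l)\le C\Big(\sqrt{g(i,j)}+\frac1N\Big). \tag{22}
$$

For $r\ge1$, let $y_r$ be $1/N$ plus the maximum of $g$ over pairs at distance $r$. Apply Eq. (22) to the last bond of a shortest path. Since $1/N\le\sqrt{y_r}$, we obtain $y_{r+1}\le C_1\sqrt{y_r}$ for a fixed $C_1\ge1$. By induction,

$$
y_r\le C_1^2\,y_1^{\,2^{1-r}}.
$$

By Eq. (20), $y_r\ge\mu^2/2$ for some $r\le dR$. Therefore

$$
g_1+\frac1N\ge\Big(\min\Big\{1,\frac{\mu^2}{2C_1^2}\Big\}\Big)^{2^{dR}}.
$$

The right-hand side is positive and independent of $L$, so $g_1\ge c$ for large $L$. Finally, $dNg_1=\langle P^+(o^-)^2\rangle\le C\|P^-\Psi\|$. We conclude that

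$$
\|P^-\Psi\|\ge cN. \tag{23}
$$

### 4.3. Fidelity susceptibility and the order of the transition

Let $\delta=\eta-1$, with $|\delta|\le1/2$. We bring Eq. (12) to the form (3) by writing

$$
H(\eta)=\Big(1+\frac\delta3\Big)\big[E_0(1)+H_0+uQ\big], \tag{24}
$$

where

$$
H_0=H(1)-E_0(1),\qquad Q=V^z-\tfrac13H(1),\qquad u=\frac{3\delta}{3+\delta}.
$$

Here $u$ has the sign of $\delta$, $|u|\asymp|\delta|$, and $du/d\eta=1$ at $\eta=1$. The commutation relations give

$$
[J^x,V^z]=-iY,\qquad[J^x,[J^x,V^z]]=2(V^z-V^y), \tag{25}
$$

with $Y=\sum_{\langle ij\rangle}(S_i^yS_j^z+S_i^zS_j^y)$. Adding the analogous relation for $J^y$, and using $[J^z,V^z]=0$, shows that $\kappa=6$.

We now check the four conditions (8).

1. Each bond term of $Q$ has norm at most $4S^2/3$, so $q\le4S^2dN/3$.
2. Equation (2) gives $v_1\le CN$.
3. A multiplet of total spin $\ell$ contains a state with $J^z=\ell$. Equation (14) therefore gives $\Delta\ge2d/N$ and $\Delta_6\ge8d/N$.
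4. At $\eta=1$ the state $\Psi$ is a singlet, so the three vectors $(V^\alpha-\frac13H(1))\Psi$ all have norm $\sqrt{v_0}$. Moreover $V^x-V^y=-\frac12(P^++P^-)$, and $P^+\Psi$ is orthogonal to $P^-\Psi$. Equation (23) gives

$$
2\sqrt{v_0}\ge\|(V^x-V^y)\Psi\|\ge\tfrac12\|P^-\Psi\|\ge cN .
$$

Equation (4) now yields our main result. For every $d\ge2$, every $S$ and all large even $L$,

$$
\boxed{\;cN^4\le\chi_F(\eta=1)\le\frac{S^4}{36}\,N^4.\;} \tag{26}
$$

On the square lattice this is $\chi_F\asymp L^8$. It exceeds the contribution of the nonzero spin-wave modes by a factor of order $N^2$. The peak of $\chi_F/N$ grows at least as $N^3$, so the exponent $1.81$ of Ref. [6] cannot be the asymptotic one.

The lowest excitation reached by $Q$ has energy between $8d/N$ and $v_1/v_0\le C/N$. Measured against this gap, $\chi_F$ is of order $(N/\text{gap})^2$. This is the optimal scaling for ground-state metrology discussed in Ref. [24].

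To describe the transition itself, define the bond anisotropy

$$
D(\eta)=\langle S_i^xS_j^x-S_i^zS_j^z\rangle=-\frac{3\langle Q\rangle}{2dN},
$$

where $i,j$ are neighbours. Equation (9) gives, for all large $L$ and uniformly in $|\delta|\le1/2$,

$$
\boxed{\;\operatorname{sgn}(\delta)\,D(\eta)\asymp\rho,\qquad\rho\equiv\min\{1,N^2|\delta|\}.\;} \tag{27}
$$

Thus $D$ passes between negative and positive values of order one over an interval of width $\asymp N^{-2}$.

The fidelity $F=F(1,\eta)$ detects this change. The trace-norm bound $|\langle Q\rangle_u-\langle Q\rangle_0|\le2q\sqrt{1-F^2}$ gives $1-F^2\ge c\rho^2$.

Let $e(\eta)=\lim_{L\to\infty}E_0(\eta)/N$, which is a concave function. Equations (9) and (24) give

$$
e(1+\delta)\le e(1)+\frac\delta3\,e(1)-c|\delta| .
$$

Its one-sided derivatives therefore satisfy

$$
\boxed{\;e'(1^-)-e'(1^+)\ge2c>0.\;} \tag{28}
$$

The transition at the Heisenberg point is of first order.

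### 4.4. Geometric phase

We now rotate the anisotropy axis about $x$, taking $G=J^x$ in Eq. (10). The loop closes because a rotation by $\pi$ about $x$ leaves $H(\eta)$ unchanged. At $\delta=0$ both $\chi_\theta$ and $\beta'$ vanish, since $J^x\Psi=0$.

Let $0<|\delta|\le1/2$, and write $M_p=M_p(J^x)$ for the moments in the ground state of $H(\eta)$. Since $[H,J^x]=i\delta Y$, Eqs. (2), (25) and (27) give

$$
M_1=dN\delta\,D(\eta)\asymp N|\delta|\rho,\qquad M_3=\delta^2M_1(Y)\le CN\delta^2 .
$$

Equation (11) then gives the lower bounds

$$
M_{-1}\ge cN\rho^2,\qquad M_0^2\ge cN^2|\delta|\rho^3. \tag{29}
$$

For the upper bounds, combine the second inequality in Eq. (14) with Eqs. (6) and (9):

$$
M_0=\langle(J^x)^2\rangle\le\frac N{2d}\langle H_0\rangle\le\frac N{2d}\,|u\langle Q\rangle|\le CN^4\delta^2 .
$$

The vector $J^x\Psi$ lies in the sectors $J^z=\pm1$. By the first inequality in Eq. (14), the excitation energies there are at least $d/N$. Hence

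$$
M_{-1}\le\frac NdM_0\le CN^5\delta^2 .
$$

Together with Eq. (15), this gives $M_{-1}\le CN\rho^2$. Equation (11) then gives $M_0^2\le CN^2|\delta|\rho^3$.

Both upper bounds match Eq. (29). For all large $L$ and uniformly in $|\delta|\le1/2$, we obtain

$$
\boxed{\;\chi_\theta\asymp\min\{N^4\delta^2,\;N|\delta|^{1/2}\},\qquad
\beta'\asymp\min\{N^5\delta^2,\;N\}.\;} \tag{30}
$$

At fixed $\eta\ne1$ and large $N$, the ratio $\chi_\theta/N$ is of order $|\eta-1|^{1/2}$, so its critical exponent is exactly $1/2$ on both sides of the transition. The ratio $\beta'/N$ is of order one on both sides, and it falls to zero in a dip of width $N^{-2}$.

These quantities are linked to each other. Since $\langle\mathcal C\rangle=2\chi_\theta$, Eq. (4) gives

$$
\chi_\theta=3\chi_F(1)\,\delta^2+O(\delta^3)
$$

at fixed $N$. Equation (11) gives

$$
\chi_\theta^2\le\frac{dN\delta\,D(\eta)}{2\pi}\,\beta' .
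$$

By Eqs. (27) and (30), this inequality is sharp up to a constant factor throughout the transition region.

## 5. The Bose–Einstein condensate

For $S=1/2$, the operators $b_i^\pm$ create and annihilate hard-core bosons, with $n_i=S_i^z+\frac12$. Equation (12) becomes

$$
H(\eta)=\sum_{\langle ij\rangle}\Big[-\tfrac12(b_i^+b_j^-+b_i^-b_j^+)+\eta\big(n_i-\tfrac12\big)\big(n_j-\tfrac12\big)\Big].
$$

Its ground state is half filled, and Eq. (17) says that the condensate density is at least $\mu$. On the square lattice this is known for $0<\eta\le0.22$,$^{[25]}$ and for a discrete set of further values up to $\eta=1$.$^{[18]}$

Fix any $d\ge2$ and $\eta\in(0,1]$ for which Eq. (17) holds. In this section, constants may also depend on $\eta$. We add the pairing term $uQ$, with $Q=P^++P^-$. It is a lattice counterpart of the terms that generate the $su(1,1)$ structure in Ref. [5], but here the interaction is kept in full.

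The system has the form (3), with $H_0=H(\eta)-E_0(\eta)$, $G=J^z$ and $\kappa=4$. We have $q\le dN$ and $v_1\le CN$. Equation (14) gives $\Delta\ge2d\eta/N$ and $\Delta_4\ge8d\eta/N$. Equation (23) gives $v_0\ge\|P^-\Psi\|^2\ge cN^2$.

All four conditions (8) hold, so for large $L$

$$
cN^4\le\chi_F(u=0)\le\frac{N^4}{64\eta^2},\qquad
-\operatorname{sgn}(u)\frac{\langle P^++P^-\rangle_u}N\asymp\min\{1,N^2|u|\}. \tag{31}
$$

A pairing field of order $N^{-2}$ is thus necessary and sufficient to produce a pair amplitude of order one.

## 6. Conclusions

We have extended the Lie-algebraic treatment of the fidelity susceptibility and the geometric phase to interacting Hamiltonians that commute with the algebra at one parameter value. Under the four conditions (8), the fidelity susceptibility there is of order $N^4$ and the crossover has width $N^{-2}$.

For the XXZ antiferromagnet in $d\ge2$ and for the hard-core condensate, we verified these conditions by showing that single-site long-range order forces long-range order of neighbouring pairs. For the XXZ model this also proves that the Heisenberg point is a first-order transition, and it fixes the size of $\chi_\theta$ and $\beta'$ across that transition.

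The exponents are exact, but the lower constants produced by Section 4.2 are very small. We have not determined the limit of $\chi_F/N^4$, or the size of $\chi_F(\eta)$ for $\eta\ne1$. The upper bounds do not use long-range order. The lower bounds at the Heisenberg point for $d=2$, $S=1/2$ depend on Ref. [18], while those for all other dimensions and spins do not.

## References

[1] Zanardi P and Paunković N 2006 *Phys. Rev. E* **74** 031123

[2] You W L, Li Y W and Gu S J 2007 *Phys. Rev. E* **76** 022101

[3] Carollo A C M and Pachos J K 2005 *Phys. Rev. Lett.* **95** 157203

[4] Campos Venuti L and Zanardi P 2007 *Phys. Rev. Lett.* **99** 095701

[5] Tian L J, Zhu C Q, Zhang H B and Qin L G 2010 arXiv:1011.4331

[6] Yu W C, Kwok H M, Cao J and Gu S J 2009 arXiv:0908.3132

[7] Wang L, Liu Y H, Imriška J, Ma P N and Troyer M 2015 *Phys. Rev. X* **5** 031007

[8] Yunoki S 2002 *Phys. Rev. B* **65** 092402

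[9] Gu S J, Tian G S and Lin H Q 2005 *Phys. Rev. A* **71** 052322

[10] Rossini D and Vicari E 2018 *Phys. Rev. E* **98** 062137

[11] Anderson P W 1952 *Phys. Rev.* **86** 694

[12] Dyson F J, Lieb E H and Simon B 1978 *J. Stat. Phys.* **18** 335

[13] Kennedy T, Lieb E H and Shastry B S 1988 *J. Stat. Phys.* **53** 1019

[14] Kubo K and Kishi T 1988 *Phys. Rev. Lett.* **61** 2585

[15] Björnberg J E and Ueltschi D 2022 arXiv:2204.12896

[16] Neves E J and Perez J F 1986 *Phys. Lett. A* **114** 331

[17] Tasaki H 2020 *Physics and Mathematics of Quantum Many-Body Systems* (Cham: Springer) Chapter 4

[18] Chadha N, Wang T, Nosov P A, Scheer M G and Khalaf E 2026 arXiv:2611.03241

[19] Horsch P and von der Linden W 1988 *Z. Phys. B* **72** 181

[20] Kaplan T A, Horsch P and von der Linden W 1989 *J. Phys. Soc. Jpn.* **58** 3894

[21] Koma T and Tasaki H 1994 *J. Stat. Phys.* **76** 745

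[22] Stringari S 1994 *Phys. Rev. B* **49** 6710

[23] Lieb E and Mattis D 1962 *J. Math. Phys.* **3** 749

[24] André E L, Izquierdo V, Puig R, Calsamiglia J and Perarnau-Llobet M 2026 arXiv:2610.03653

[25] Wischmann H A and Müller-Hartmann E 1991 *J. Phys. I France* **1** 647
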